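\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bra}[1]{\left[#1\right]}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Natural}{\mathbb N}
\newcommand{\nin}{n \in \Natural}
\newcommand{\dfn}{\, := \,}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\qprob}{\mathbb{Q}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\expecq}{\expec_\qprob}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\lz}{\Lb^0}
\newcommand{\lzp}{\lz_{+}}
\newcommand{\lzpp}{\lz_{++}}
\newcommand{\ud}{\mathrm d}
\newcommand{\num}{num\'eraire}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\oC}{\overline{\C}}
\newcommand{\Cmax}{\C^{\mathsf{max}}}
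\newcommand{\Cnum}{\C^{\mathsf{num}}}
\newcommand{\Kmax}{\K^{\mathsf{max}}}
\newcommand{\Knum}{\K^{\mathsf{num}}}

\begin{document}

\title[Density of num\'eraires by quadratic penalisation]{Density of num\'eraires in maximal elements by quadratic penalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Kardaras: in a convex, max-closed and bounded set of nonnegative random variables with a strictly positive element, every maximal element is a limit in probability of \num s. The approximating \num s solve penalised least-squares problems, and a single inequality, obtained from the parallelogram law, shows both that they exist and that they converge. No compactness argument is involved.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Discussion}

A strictly positive element $g$ of a set $\C$ of nonnegative random variables is a \textsl{\num} if, under some equivalent probability, $f/g$ has mean at most one for all $f \in \C$. Every \num\ is a maximal element of $\C$, but the converse fails. Kardaras \cite[Theorem 3.1]{Kar15} proved that \num s are nevertheless dense in the maximal elements, provided that $\C$ is convex, max-closed, bounded in probability and has a strictly positive element. He presents this as a counterpart of the Bishop-Phelps theorem in a space that need not be locally convex. It also belongs to the family of density results originating with Arrow, Barankin and Blackwell \cite{ABB53}; see \cite{DDM24} for the locally convex theory, and \cite{JB07} for a result in the topology of convergence in probability, concerning markets with transaction costs.

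The only earlier proof known to us is that of \cite{Kar15}. There, a strictly positive maximal element $g$ is approximated by maximisers of $f \mapsto - \expec \bra{(g/f)^n}$. Their existence rests on convex compactness \cite{Zit10} and Zorn's lemma, and their convergence on the Borel-Cantelli lemma and the Koml\'os-type result \cite[Lemma A1.1]{DS94}. Maximal elements that may vanish need a second approximation, which is controlled by a theorem of Kardaras and \v{Z}itkovi\'c \cite{KZ13} on forward convex combinations.

We keep the plan of approximating $g$ by optimisers, but change the criterion. With $\phi(x) = \exp(- \sqrt{x})$, we minimise
\[
\expec \bra{\phi(f)^2} + n \, \expec \bra{\big( (\phi(f) - \phi(g))^+ \big)^2},
\]
where the second term is a penalty for falling below $g$. These functionals \emph{increase} with $n$, they all take the \emph{same} finite value at $g$, and they are strongly convex for the $\Lb^2$-distance between $\phi$-images. The minimal values therefore converge, and this forces the minimisers to form a Cauchy sequence. All maximal elements are treated at once, and none of the tools listed above is needed. We use only the completeness of $\Lb^2$ and basic integration theory.

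The individual devices are not new. Quadratic penalties go back to Courant \cite{Cou43}, and after division by $n$ the scheme is a Tikhonov regularisation \cite{Tik63}. Inequality \eqref{eq: key} below is the one behind the projection theorem in Hilbert space; the use of a bounded exponential transform to run such an argument for nonnegative random variables comes from the proof of \cite[Lemma A1.1]{DS94}. That first-order conditions turn optimisers into \num s is the idea of \cite[\S~2.2]{Kar15}, and we derive these conditions by monotone convergence, as in \cite[Lemma 2.9]{LRR25}. The contribution of this note is the choice of a criterion for which these devices suffice.

\smallskip

Section \ref{sec: pen} constructs the minimisers and finds their limit, Section \ref{sec: num} verifies that they are \num s, and Section \ref{sec: main} states and deduces the density theorem.

\subsection*{Preliminaries}

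Terminology follows \cite{Kar15}. We work on a probability space $(\Omega, \mathcal{F}, \prob)$ and identify random variables that agree almost surely. The space $\lz$ of real-valued random variables carries the topology of convergence in probability, to which limits and closures refer unless another sense is specified. The subsets of nonnegative and of strictly positive elements are $\lzp$ and $\lzpp$. We write $\norm{\cdot}$ for the norm of $\Lb^2(\prob)$, $y^+$ for $\max \set{y, 0}$, and $\qprob \sim \prob$ when $\qprob$ is a probability equivalent to $\prob$.

Let $\C \subseteq \lzp$ have closure $\oC$. The set $\Cmax$ of \textsl{maximal} elements consists of those $f \in \C$ such that $f \leq h \in \C$ forces $h = f$. The set $\Cnum$ of \textsl{\num s} consists of those $f \in \C \cap \lzpp$ for which some $\qprob \sim \prob$ satisfies $\expecq \bra{h/f} \leq 1$ for all $h \in \C$. One always has
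\begin{equation} \label{eq: num_max}
\Cnum \subseteq \Cmax,
\end{equation}
because $h/f \geq 1$ and $\expecq \bra{h/f} \leq 1$ together give $h = f$. We call $\C$ \textsl{max-closed} if $\oC^{\mathsf{max}} \subseteq \C$, and \textsl{bounded} if $\lim_{\ell \to \infty} \sup_{f \in \C} \prob \bra{f > \ell} = 0$. Convexity passes from $\C$ to $\oC$. So does boundedness, since $\prob \bra{f > \ell} \leq \liminf_{k} \prob \bra{f_k > \ell}$ whenever $f_k \to f$.

\section{Penalised Minimisation} \label{sec: pen}

In this section and the next, $\K \subseteq \lzp$ is convex, closed and bounded, and $g \in \K$ is fixed. The function
\[
\phi(x) \dfn \exp(- \sqrt{x}), \quad x \in [0, \infty),
\]
is a convex and strictly decreasing homeomorphism of $[0, \infty)$ onto $(0, 1]$. We first record that it carries $\K$ to a closed subset of $\Lb^2$.

\begin{lem} \label{lem: complete}
If $(h_k)_{k \in \Natural}$ is $\K$-valued and $(\phi(h_k))_{k \in \Natural}$ is Cauchy in $\Lb^2$, there exists $h \in \K$ such that $\phi(h_k) \to \phi(h)$ in $\Lb^2$ and $h_k \to h$ in probability.
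\end{lem}

\begin{proof}
Let $\xi$ be the $\Lb^2$-limit of $\phi(h_k)$; it takes values in $[0,1]$. By Markov's inequality,
\[
\prob \bra{\xi = 0} \leq \prob \bra{h_k > \ell} + \phi(\ell)^{-2} \norm{\phi(h_k) - \xi}^2, \quad \forall \, \ell > 0.
\]
Send $k \to \infty$ and then $\ell \to \infty$. As $\K$ is bounded, we obtain $\xi > 0$. Since $\phi^{-1}$ is continuous on $(0,1]$, it follows that $h_k \to h \dfn \phi^{-1}(\xi)$ in probability, and $h \in \K$ because $\K$ is closed.
\end{proof}

For $\nin = \set{1, 2, \ldots}$ and $f \in \K$, define
\[
J_n(f) \dfn \norm{\phi(f)}^2 + n \norm{(\phi(f) - \phi(g))^+}^2, \qquad v_n \dfn \inf_{f \in \K} J_n(f).
\]
Note that $J_n \leq J_{n+1}$ and $0 \leq v_n \leq J_n(g) = \norm{\phi(g)}^2 \leq 1$.

\begin{prop} \label{prop: conv}
Each $J_n$ attains its infimum over $\K$ at a unique $f_n$. The sequence $(f_n)_{\nin}$ converges to some $f_\infty \in \Kmax$ with $f_\infty \geq g$.
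\end{prop}

\begin{proof}
Let $f, h \in \K$. Since $\phi$ is positive and convex, the parallelogram law gives
\[
\norm{\phi \left( \frac{f + h}{2} \right)}^2 \leq \norm{\frac{\phi(f) + \phi(h)}{2}}^2 = \frac{\norm{\phi(f)}^2 + \norm{\phi(h)}^2}{2} - \frac{\norm{\phi(f) - \phi(h)}^2}{4}.
\]
The second term of $J_n$ is convex, and $J_n((f+h)/2) \geq v_n$. Hence
\begin{equation} \label{eq: key}
\norm{\phi(f) - \phi(h)}^2 \leq 2 J_n(f) + 2 J_n(h) - 4 v_n, \quad \forall \, f, h \in \K.
\end{equation}

By \eqref{eq: key}, Lemma \ref{lem: complete} applies to any minimising sequence of $J_n$. As $J_n(f)$ depends continuously on $\phi(f) \in \Lb^2$, the limit $f_n \in \K$ is a minimiser, and by \eqref{eq: key} it is the only one.

For $m \geq n$ we have $J_n(f_m) \leq J_m(f_m) = v_m$, so \eqref{eq: key} also yields
\[
\norm{\phi(f_n) - \phi(f_m)}^2 \leq 2 (v_m - v_n).
\]
The sequence $(v_n)_{\nin}$ is nondecreasing and bounded, hence Cauchy. Lemma \ref{lem: complete} then provides $f_\infty \in \K$ with $\phi(f_n) \to \phi(f_\infty)$ in $\Lb^2$ and $f_n \to f_\infty$ in probability. From $n \norm{(\phi(f_n) - \phi(g))^+}^2 \leq v_n \leq 1$ we get $\phi(f_\infty) \leq \phi(g)$, that is, $f_\infty \geq g$.

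Finally, suppose that $f_\infty \leq h \in \K$. Then $h \geq g$, so the penalty vanishes at $h$ and
\[
\norm{\phi(f_n)}^2 \leq J_n(f_n) \leq J_n(h) = \norm{\phi(h)}^2.
\]
In the limit, $\norm{\phi(f_\infty)} \leq \norm{\phi(h)}$. Since $0 < \phi(h) \leq \phi(f_\infty)$, this forces $h = f_\infty$.
\end{proof}

\section{The Num\'eraire Property of the Minimisers} \label{sec: num}

The square root in the definition of $\phi$ has played no role so far. Its purpose is to make the slope at zero infinite, which keeps the minimisers strictly positive.

\begin{prop} \label{prop: num}
If $\K \cap \lzpp \neq \emptyset$, then $f_n \in \Knum$ for every $\nin$.
\end{prop}

\begin{proof}
Fix $n$ and abbreviate $f \dfn f_n$. We have $J_n(\cdot) = \expec \bra{V(\cdot)}$ for the random function
\[
V(x) \dfn \phi(x)^2 + n \big( (\phi(x) - \phi(g))^+ \big)^2, \quad x \in [0, \infty),
\]
which is continuous, convex and $[0, n+1]$-valued. Its derivative on $(0, \infty)$ is
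\[
V'(x) = - \frac{\phi(x)}{\sqrt{x}} \Big( \phi(x) + n (\phi(x) - \phi(g))^+ \Big) < 0,
\]
and its right derivative at zero is $- \infty$. For $h \in \K$ and $t \in (0, 1]$, set
\[
\Delta_t \dfn \frac{V(f) - V(f + t (h - f))}{t}.
\]
Minimality of $f$ gives $\expec \bra{\Delta_t} \leq 0$. By convexity, $\Delta_t$ increases to a limit $\Delta_0$ as $t \downarrow 0$, and $\Delta_t \geq \Delta_1 \geq -(n+1)$. Monotone convergence gives $\expec \bra{\Delta_0} \leq 0$; in particular, $\Delta_0$ is integrable.

Since $\Delta_0 = \infty$ on $\set{f = 0 < h}$, choosing $h \in \K \cap \lzpp$ shows that $f \in \lzpp$. Therefore $Z \dfn - V'(f) \in \lzpp$, and $\Delta_0 = Z (h - f)$ for every $h \in \K$. Convexity also gives
\begin{equation} \label{eq: density}
0 < Z f \leq V(0) - V(f) \leq n + 1.
\end{equation}
Thus $\ud \qprob / \ud \prob \dfn Z f / \expec \bra{Z f}$ defines a probability $\qprob \sim \prob$, and
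\[
\expecq \bra{h / f} = \frac{\expec \bra{Z h}}{\expec \bra{Z f}} = 1 + \frac{\expec \bra{\Delta_0}}{\expec \bra{Z f}} \leq 1, \quad \forall \, h \in \K. \qedhere
\]
\end{proof}

\section{The Density Theorem} \label{sec: main}

\subsection{The main result}

The last assertion below is \cite[Theorem 3.1]{Kar15}, under the same hypotheses.

\begin{thm} \label{thm: main}
Suppose that $\C \subseteq \lzp$ is convex, max-closed and bounded, with $\C \cap \lzpp \neq \emptyset$. Then each $g \in \C$ is dominated by an element of $\Cmax$ that is the limit of a $\Cnum$-valued sequence. In particular, $\Cnum$ is a dense subset of $\Cmax$.
\end{thm}

\subsection{Proof of Theorem \ref{thm: main}}

Let $g \in \C$. Propositions \ref{prop: conv} and \ref{prop: num}, applied to $\K \dfn \oC$, give $f_n \in \Knum$ converging to some $f_\infty \in \Kmax$ with $f_\infty \geq g$. By \eqref{eq: num_max} and max-closedness, $\Knum \subseteq \Kmax \subseteq \C$. Hence the $f_n$ and $f_\infty$ lie in the smaller set $\C$, so that $f_n \in \Cnum$ and $f_\infty \in \Cmax$. If $g \in \Cmax$, then $g \leq f_\infty \in \C$ forces $f_\infty = g$. Together with \eqref{eq: num_max}, this proves the last assertion. \qed

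\begin{rem}
By \eqref{eq: density}, the probability attached to each $f_n$ has a bounded density with respect to $\prob$. The theorem therefore remains true if this extra requirement is added to the definition of a \num.
\end{rem}

\end{document}
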